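\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,booktabs}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the heat-like and wave-like\\
lifespan estimates for semilinear wave equations\\
with scale-invariant damping and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\footnotesize
\begin{tabularx}{0.7\textwidth}{lX}
{\bf Keywords:} & lifespan, blow-up, scale-invariant damping and mass, ordinary differential inequality\\[0.2cm]
{\bf MSC2020:} & 35L71, 35B44
\end{tabularx}
\end{center}

\begin{abstract}
We give a short, self-contained proof of the upper lifespan estimates of Lai, Schiavone and Takamura for the semilinear wave equation with scale-invariant damping and mass. It covers their whole range of parameters, both of their classes of initial data, and the logarithmic gains. No Bessel functions, adjoint equation or iteration are used. The sharp growth of the weighted functional comes from the inequality $x^2+y^2\ge2xy$, and one energy integration bounds the space integral of the solution independently of the data. Every lifespan estimate is then read off from a single inequality.
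\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the subcritical lifespan estimates for
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+\frac{\mu_1}{1+t}u_t+\frac{\mu_2}{(1+t)^2}u=|u|^p
\quad\text{in }\R^n\times(0,T),\\
&u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x),\quad x\in\R^n,
\end{aligned}
\right.
\end{equation}
which are due to Lai, Schiavone and Takamura \cite{LST}. Here $n\ge1$, $p>1$, $\mu_1,\mu_2\in\R$, $0<\e\le1$ and $(f,g)\in H^1(\R^n)\times L^2(\R^n)$. We work with their notion of solution.

\begin{definition}
An energy solution of \eqref{problem} on $[0,T)$, $0<T\le\infty$, is a function
\[
u\in C([0,T),H^1(\R^n))\cap C^1([0,T),L^2(\R^n))\cap C((0,T),L^p_{loc}(\R^n))
\]
which takes the initial data and, for all $\Psi\in C_0^\infty(\R^n\times[0,T))$ and $0\le t<T$, obeys
\begin{multline}\label{weak}
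\Big[\int_{\R^n}u_t\Psi\,dx\Big]_0^t
+\int_0^t\!\!\int_{\R^n}(\nabla u\cdot\nabla\Psi-u_t\Psi_t)\,dx\,ds\\
=\int_0^t\!\!\int_{\R^n}\Big(|u|^p-\frac{\mu_1u_t}{1+s}-\frac{\mu_2u}{(1+s)^2}\Big)\Psi\,dx\,ds .
\end{multline}
\end{definition}

As in \cite{LST}, we consider solutions such that, for some $R\ge1$,
\begin{equation}\label{support}
\supp u\subset\{(x,t):|x|\le t+R\}.
\end{equation}
The constants implied by $\lesssim$ and $\gtrsim$ may depend on $n,p,\mu_1,\mu_2,R,f,g$, but never on $\e$, $T$, $u$ or the time variable. Thus a bound on $T$ is a bound on the lifespan.

The remainder of the Introduction reviews the existing proofs and states the theorems. Section~\ref{sec:lemma} contains the only lemma, and Section~\ref{sec:proof} derives the theorems from it.

\subsection{Heat-like and wave-like exponents}

For $\nu\in\R$ put
\[
\gamma_F(p,\nu):=2-\nu(p-1),\qquad
\gamma_S(p,\nu):=2+(\nu+1)p-(\nu-1)p^2 .
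\]
These quantities are positive for $1<p<p_F(\nu)$ and $1<p<p_S(\nu)$ respectively, where
\[
p_F(\nu):=1+\frac2\nu\quad(\nu>0),\qquad
p_S(\nu):=\frac{\nu+1+\sqrt{\nu^2+10\nu-7}}{2(\nu-1)}\quad(\nu>1)
\]
are the Fujita and Strauss exponents. Each is set equal to $+\infty$ for the other values of $\nu$. Estimates governed by $\gamma_F$ are called heat-like, and those governed by $\gamma_S$ wave-like.

We always assume that $\delta:=(\mu_1-1)^2-4\mu_2\ge0$, and we write
\[
d:=\sqrt\delta,\qquad
\kappa:=\frac{\mu_1-1-d}{2},\qquad
a:=\frac{\mu_1-1+d}{2},\qquad
h:=af+g .
\]
The numbers $\kappa\le a$ are the roots of $z^2-(\mu_1-1)z+\mu_2=0$. The range of powers under study is
\begin{equation}\label{range}
1<p<\max\{p_F(n+\kappa),\,p_S(n+\mu_1)\}.
\end{equation}
Finally, let $d_*:=2/p_S(n+\mu_1)\in[0,2)$. With $\nu=n+\mu_1$, this equals $\frac12(\sqrt{\nu^2+10\nu-7}-\nu-1)$ for $\nu>1$ and $0$ otherwise, which is the form used in \cite{LST}.

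\subsection{Earlier proofs}

The table lists the arguments closest to ours.

\begin{center}\footnotesize
\begin{tabularx}{\textwidth}{XXXX}
\toprule
Authors & Scope & Wave-like lower bound & Blow-up step\\
\midrule
Palmieri, Tu \cite{PT} & $\mu_1,\mu_2\ge0$; wave-like estimate & modified Bessel function & iteration\\
\midrule
Ikeda, Sobajima, Wakasa \cite[Section 2]{ISW} & $\mu_1=\mu_2=0$; both estimates & explicit free wave & cut-off in time\\
\midrule
Lai, Schiavone, Takamura \cite{LST} & $\mu_1,\mu_2\in\R$; both estimates, with logarithms & two modified Bessel functions, variation of parameters & Kato-type lemma, proved by iteration\\
\midrule
Palmieri \cite[Theorem 1.2]{Pal} & $\mu_1,\mu_2\ge0$, variable speed; both estimates, without logarithms & modified Bessel function & iteration\\
\bottomrule
\end{tabularx}
\end{center}

The argument of \cite{ISW} is very short, but it rests on a time-translated solution of the free wave equation, and \eqref{problem} is not invariant under time translations. With damping, the delicate point is the exact factor $(1+t)^{-\mu_1/2}$ in the lower bound for the weighted functional of Yordanov and Zhang \cite{YZ}. This is what the Bessel functions supply, through their recurrence relations and asymptotics.

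The elementary substitutes known to us lose something. The multiplier method gives the square of the expected decay factor, which leads to $p_S(n+2\mu_1)$ in \cite{LTW}. See do Nascimento and Palmieri \cite[Section 3]{NP} for a recent use of that method with a weaker damping. For the nonlinearity $|u_t|^p$, Hamza \cite{Ham} uses an explicit subsolution of the adjoint equation, at the price of replacing $\mu_1$ by a larger number.

\subsection{The main theorem}

The following is the main result of \cite{LST}, namely its Theorem~2.

\begin{theorem}\label{thm1}
Let $\mu_1,\mu_2\in\R$ and $\delta\ge0$, and let $p$ satisfy \eqref{range}. Let $f\ge0$, $h\ge0$ and $h\not\equiv0$. If \eqref{problem} has an energy solution on $[0,T)$ with \eqref{support}, then:
\begin{itemize}
\item for $d\le n-2$,
\[
T\lesssim\e^{-2p(p-1)/\gamma_S(p,n+\mu_1)};
\]
\item for $n-2<d<n-d_*$,
\[
T\lesssim
\begin{cases}
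\phi(\e)&\text{if }p\le 2/(n-d),\\
\e^{-2p(p-1)/\gamma_S(p,n+\mu_1)}&\text{if }p>2/(n-d);
\end{cases}
\]
\item for $d\ge n-d_*$,
\[
T\lesssim\phi(\e).
\]
\end{itemize}
Here $\phi=\phi(\e)>0$ is determined by
\[
\e\,\phi^{\gamma_F(p,n+\kappa)/(p-1)}\,[\ln(1+\phi)]^{1-\sgn\delta}=1,
\]
so that $\phi(\e)=\e^{-(p-1)/\gamma_F(p,n+\kappa)}$ when $\delta>0$.
\end{theorem}

\begin{remark}
The proof is short for three reasons. First, we multiply $u$ by $(1+t)^a$, with $a$ the larger root. This removes the mass and makes $\e h$ the initial velocity, so both functionals in the proof are positive and increasing from the start. Second, for such a functional $F$ and any weight $m>0$, the inequality $(mF')'\ge mF$ implies $(mFF')'\ge2mFF'$. This replaces the Bessel functions without any loss. Third, we use the nonlinear differential inequality only on $[t,2t]$, where its coefficients are essentially constant. The resulting upper bound does not involve the data, so no logarithm has to be carried through a blow-up argument.
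\end{remark}

\begin{remark}
Several ingredients are borrowed. The two functionals go back to Kato \cite{Kato} and to \cite{YZ}, and they are also those of \cite{LST}. The factorization of the time operator is the double multiplier of \cite{PT}; that either root may be used in it is noted in \cite{Pal}. Part (ii) of Lemma~\ref{lemma} is the energy argument of Keller \cite{Kel} and Osserman \cite{Oss}, which also underlies the differential form of Kato's lemma \cite{Tak}. Comparing a data-independent upper bound with lower bounds is the strategy of \cite{ISW}. The product $mFF'$ is familiar from the theory of non-oscillatory equations \cite[Chapter XI]{Har}, but we have not seen it used to estimate the weighted functional.
\end{remark}

\subsection{Initial data with $h=0$}

A few more lines give the companion result, Theorem~4 of \cite{LST}. Let
\[
p_*:=1+\frac{n+2-d}{n+\mu_1-1},
\]
with $p_*:=+\infty$ when $n+\mu_1=1$.

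\begin{theorem}\label{thm2}
Let $\mu_1\ge0$, $\mu_2\in\R$ and $\delta\ge0$, and let $p$ satisfy \eqref{range}. Let $f\ge0$, $f\not\equiv0$ and $h=0$. If \eqref{problem} has an energy solution on $[0,T)$ with \eqref{support}, then:
\begin{itemize}
\item for $d\le n-d_*$, we have $T\lesssim\e^{-2p(p-1)/\gamma_S(p,n+\mu_1)}$;
\item for $n-d_*<d<n+2$,
\[
T\lesssim
\begin{cases}
\e^{-2p(p-1)/\gamma_S(p,n+\mu_1)}&\text{if }p<p_*,\\
\sigma_2(\e)&\text{if }p=p_*,\\
\sigma_1(\e)&\text{if }p>p_*;
\end{cases}
\]
\item for $d\ge n+2$, we have $T\lesssim\sigma_1(\e)$.
\end{itemize}
Here $\sigma_i=\sigma_i(\e)>0$ is determined by
\[
\e^p\,\sigma_i^{\gamma_F(p,n+\kappa)/(p-1)}\,[\ln(1+\sigma_i)]^{i-\sgn\delta}=1 .
\]
In addition, when $n=1$, $d<1$ and
\[
p<r_*:=\min\Big\{\frac{2}{1+d},\ 1+\frac{2(2-d)}{1+\mu_1+d}\Big\},
\]
we have $T\lesssim\e^{-(p-1)/\gamma_F(p,(\mu_1+1+d)/2)}$.
\end{theorem}

\begin{remark}
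The first entry of the minimum is at most the second exactly when $d^2-(2+\mu_1)d+\mu_1-3\le0$. For $0\le d<1$ this means $d\ge1+\frac12\mu_1-\frac12\sqrt{\mu_1^2+16}$, so $r_*$ is the exponent defined by cases in \cite{LST}. Theorems~1 and~3 of \cite{LST} are the case $\mu_2=0$ of the two results above. Theorem~5 there concerns a different equation and is not discussed here.
\end{remark}

\begin{remark}
The data have compact support, so we have read the condition ``$>0$'' of \cite{LST} as ``non-negative and not identically zero''. The proof uses only the integral conditions \eqref{data} below and, for Theorem~\ref{thm1}, $\int h\,dx>0$. It therefore also covers the weaker hypotheses at the end of \cite[Subsection 1.5]{LST}.
\end{remark}

\section{A lemma on differential inequalities}\label{sec:lemma}

We repeatedly use that a fixed power of $s$ changes by a bounded factor as $s$ runs over $[t,2t]$. In this section the implied constants depend only on $k,p,b,B$.

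\begin{lemma}\label{lemma}
Let $m(t)=t^k$ with $k\in\R$, and let $F\in C^1([1,S))\cap C^2((1,S))$ satisfy $F>0$ and $F'>0$ on $(1,S)$.
\begin{itemize}
\item[(i)] If $(mF')'\ge mF$ on $(1,S)$, then
\[
F(t)\gtrsim\big(F(1)+F'(1)\big)\,e^t\,m(t)^{-1/2}\quad\text{for }3\le t<S.
\]
\item[(ii)] If $(mF')'\ge B\,m\,t^{-b(p-1)}F^p$ on $(1,S)$, with $B>0$, $b\in\R$ and $p>1$, then
\[
F(t)\lesssim t^{\,b-2/(p-1)}\quad\text{for }1<t<S/2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $E:=F(1)+F'(1)$ and $P:=mFF'\ge0$. Then
\[
P'=m(F')^2+F\,(mF')'\ge m\big((F')^2+F^2\big)\ge2P .
\]
Since $F\ge F(1)\ge0$ and $mF'\ge F'(1)\ge0$, the first inequality gives $P'\gtrsim E^2$ on $(1,2]$, and so $P(2)\gtrsim E^2$. The second then gives $P(t)\gtrsim E^2e^{2t}$ for $t\ge2$. Hence, for $t\ge3$,
\[
F(t)^2\ge\int_{t-1}^t\frac{2P(s)}{m(s)}\,ds\gtrsim\frac{E^2e^{2t}}{m(t)} .
\]

(ii) Fix $t$ and put $K:=t^{-b(p-1)}$. Multiplying the hypothesis by $mF'$, we find
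$\big((mF')^2\big)'\gtrsim K\,m(t)^2\,(F^{p+1})'$ on $[t,2t]$. Integration gives
\[
F'(s)^2\gtrsim K\big(F(s)^{p+1}-F(t)^{p+1}\big)\quad\text{for }t\le s\le2t .
\]
With the substitution $y=F(s)/F(t)$, it follows that
\[
t\sqrt K\lesssim\int_t^{2t}\frac{F'(s)\,ds}{\sqrt{F(s)^{p+1}-F(t)^{p+1}}}
\le F(t)^{-\frac{p-1}{2}}\int_1^\infty\frac{dy}{\sqrt{y^{p+1}-1}} .
\]
The last integral is finite because $p>1$. Thus $F(t)\lesssim(t^2K)^{-1/(p-1)}$, as claimed.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

From now on we write $t$ in place of $1+t$. The solution is then defined for $1\le t<S:=1+T$, and it vanishes for $|x|>t+R$. We abbreviate
\begin{align*}
\alpha&:=\frac{\gamma_F(p,n+\kappa)}{p-1}=\frac2{p-1}-n-\kappa,\\
\beta&:=\frac{\gamma_S(p,n+\mu_1)}{2(p-1)}=\frac2{p-1}+1-(n+\mu_1-1)\frac p2 .
\end{align*}

\subsection{Key identity and upper bound}

Let $\psi_0:=1$ and $\psi_1(x):=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\,d\omega$, which means $e^x+e^{-x}$ if $n=1$. These weights are positive and satisfy $\Delta\psi_j=j\psi_j$. Under the hypotheses of either theorem,
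\begin{equation}\label{data}
f_j:=\int f\psi_j\,dx\ge0,\qquad h_j:=\int h\psi_j\,dx\ge0,\qquad f_j+h_j>0\qquad(j=0,1).
\end{equation}

By \eqref{support}, we may take $\Psi=\psi_j$ in \eqref{weak}, after cutting it off away from the relevant part of $\supp u$. Hence $U_j(t):=\int u\psi_j\,dx$ belongs to $C^1([1,S))\cap C^2((1,S))$ and
\[
U_j''+\frac{\mu_1}{t}U_j'+\frac{\mu_2}{t^2}U_j=jU_j+\int|u|^p\psi_j\,dx .
\]
Set
\[
F_j(t):=t^aU_j(t),\qquad m(t):=t^{1-d}.
\]
Since $a^2-(\mu_1-1)a+\mu_2=0$ and $\mu_1-2a=1-d$, the equation becomes
\begin{equation}\label{key}
(mF_j')'=j\,mF_j+m\,t^a\int|u|^p\psi_j\,dx,\qquad F_j(1)=\e f_j,\quad F_j'(1)=\e h_j .
\end{equation}

By \eqref{data}, $F_j$ is positive immediately after $t=1$. As long as it stays positive, $u(\cdot,t)\not\equiv0$ and the right-hand side of \eqref{key} is positive, so that $F_j'>0$. Therefore $F_j$ has no first zero, and $F_j>0$, $F_j'>0$ on all of $(1,S)$.

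H\"older's inequality gives $\int|u|^p\,dx\gtrsim t^{-n(p-1)}(t^{-a}F_0)^p$. Hence
\[
(mF_0')'\gtrsim m\,t^{-(n+a)(p-1)}F_0^p,
\]
and Lemma~\ref{lemma}(ii) yields
\begin{equation}\label{upper}
F_0(t)\lesssim t^{\,n+a-2/(p-1)}=t^{\,d-\alpha}\quad\text{for }1<t<S/2 .
\end{equation}

\subsection{The weighted functional}

By \eqref{key}, Lemma~\ref{lemma}(i) applies to $F_1$. It gives
\begin{equation}\label{U1}
U_1(t)\gtrsim\e\,e^t\,t^{-a+(d-1)/2}=\e\,e^t\,t^{-\mu_1/2}\quad\text{for }3\le t<S .
\end{equation}

We turn this into a bound for the nonlinear term as in \cite{YZ}. With $\rho=|x|$, we have $\psi_1(x)\lesssim e^\rho(1+\rho)^{-(n-1)/2}$. This is clear for $n=1$. For $n\ge2$ it follows from
\[
\psi_1(x)=c_n\int_0^\pi e^{\rho\cos\theta}\sin^{n-2}\theta\,d\theta
\le c_ne^\rho\int_0^\pi e^{-2\rho\theta^2/\pi^2}\theta^{n-2}\,d\theta .
\]
Consequently, with $p'=p/(p-1)$,
\[
\int_{|x|\le t+R}\psi_1^{p'}dx
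\lesssim\int_0^{t+R}e^{p'\rho}(1+\rho)^{(n-1)(1-p'/2)}\,d\rho
\lesssim e^{p't}\,t^{(n-1)(1-p'/2)},
\]
as one sees by splitting the last integral at $\rho=t/2$. H\"older's inequality and \eqref{U1} now give
\[
\int|u|^p\,dx\ge U_1^p\Big(\int_{|x|\le t+R}\psi_1^{p'}dx\Big)^{1-p}
\gtrsim\e^p\,t^{\,n-1-(n+\mu_1-1)p/2}.
\]
Since $m\,t^a=t^{\kappa+1}$, we conclude from \eqref{key} that
\begin{equation}\label{source}
(mF_0')'\gtrsim\e^p\,t^{\,\beta-\alpha-1}\quad\text{for }3\le t<S .
\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}

Integrate \eqref{key} twice for $j=0$, using \eqref{source} on $[3,S)$ and $(mF_0')'\ge0$ before. Together with \eqref{upper}, this gives, for $6\le t<S/2$,
\begin{equation}\label{master}
\e f_0+\e h_0\int_1^ts^{d-1}\,ds+\e^p\int_3^ts^{d-1}\int_3^sr^{\beta-\alpha-1}\,dr\,ds\ \lesssim\ t^{\,d-\alpha}.
\end{equation}
All three terms are non-negative. Write $L(t):=\ln(1+t)$. Since $h_0>0$, the second term is $\gtrsim\e\,t^dL(t)^{1-\sgn\delta}$. The third, restricted to $t/2\le r\le s\le t$, is $\gtrsim\e^pt^{d+\beta-\alpha}$. Therefore
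\begin{equation}\label{two}
\e\,t^\alpha L(t)^{1-\sgn\delta}\lesssim1
\quad\text{and}\quad
\e^p\,t^\beta\lesssim1
\qquad\text{for }6\le t<S/2 .
\end{equation}

An inequality of this form bounds $T$ whenever the power of $t$ is positive. Indeed, suppose that $Et^\gamma L(t)^c\le C$ for $6\le t<S/2$, where $0<E\le1$, $\gamma>0$ and $c\ge0$. Let $\Phi\ge1$ solve $E\Phi^\gamma L(\Phi)^c=1$. Every $t\ge\Phi$ in this range satisfies $(t/\Phi)^\gamma\le C$, and so
\begin{equation}\label{invert}
T\le S\le2\max\{6,\ \Phi,\ C^{1/\gamma}\Phi\}\lesssim\Phi .
\end{equation}
We have thus proved
\[
T\lesssim\phi(\e)\ \text{ if }\alpha>0,\qquad
T\lesssim\e^{-p/\beta}=\e^{-2p(p-1)/\gamma_S(p,n+\mu_1)}\ \text{ if }\beta>0 .
\]

Only the signs remain to be checked. By \eqref{range}, at least one of $\alpha,\beta$ is positive. Since $p\alpha-\beta=1-(n-d)p/2$, we get
\begin{equation}\label{signs}
(n-d)p\le2\ \Longrightarrow\ \alpha>0,\qquad
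(n-d)p\ge2\ \Longrightarrow\ \beta>0 .
\end{equation}
This settles the first two cases of the theorem. The third follows from
\begin{equation}\label{alpha}
d\ge n-d_*\ \Longrightarrow\ \alpha>0 .
\end{equation}
To verify \eqref{alpha}, note that either $p<p_F(n+\kappa)$, which means $\alpha>0$, or $p<p_S(n+\mu_1)$. In the latter case $(n-d)p\le d_*p\le2$, and \eqref{signs} applies. \qed

\subsection{Proof of Theorem~\ref{thm2}}

In the previous subsection, $h_0>0$ was used only for the first inequality in \eqref{two} and the resulting bound by $\phi(\e)$. Everything else remains valid. We draw three further consequences from \eqref{master}, for $6\le t<S/2$:
\begin{align}
\e^p\,t^\alpha L(t)^{1-\sgn\delta}&\lesssim1,\label{c1}\\
\e^p\,t^\alpha L(t)^{2-\sgn\delta}&\lesssim1\quad\text{if }\beta=\alpha,\label{c2}\\
\e\,t^{\alpha-d}&\lesssim1.\label{c3}
\end{align}
For \eqref{c1}, restrict the third term to $3\le r\le4\le s\le t$. For \eqref{c2}, that term equals $\e^p\int_3^ts^{d-1}\ln(s/3)\,ds$, which is $\gtrsim\e^pt^dL(t)^{2-\sgn\delta}$. For \eqref{c3}, keep the first term and use $f_0>0$. By \eqref{invert}, it is again enough to check signs.

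If $d\le n-d_*$, then either $p<p_S(n+\mu_1)$ or $(n-d)p\ge d_*p\ge2$. In both cases $\beta>0$, the second by \eqref{signs}, and the wave-like estimate holds.

If $d>n-d_*$, then $\alpha>0$ by \eqref{alpha}, and \eqref{c1} gives $T\lesssim\sigma_1(\e)$. Suppose also that $d<n+2$. The identity
\[
2(\beta-\alpha)=n+2-d-(n+\mu_1-1)(p-1)
\]
shows that $\beta>\alpha>0$ for $p<p_*$, so the wave-like estimate holds there. For $p=p_*$ it shows that $\beta=\alpha$, and \eqref{c2} gives $T\lesssim\sigma_2(\e)$.

Finally, let $n=1$ and $p<r_*$. Then $p<1+4/(1+\mu_1+d)$, so
\[
\alpha-d=\frac{\gamma_F(p,(\mu_1+1+d)/2)}{p-1}>0,
\]
and \eqref{c3} gives the last assertion. \qed

\end{document}
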